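# Continuous cohomology computes smooth Ext groups: a proof by one formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fust proved that, for a locally profinite group $G$ and a smooth representation $V$ over any commutative ring, the continuous cohomology $H^n(G,V)$ is the group $\operatorname{Ext}^n_G(\mathbf 1,V)$ of the category of smooth representations. We give a short, elementary proof. Its one non-formal step is an explicit primitive for every continuous cocycle of positive degree with values in a representation smoothly induced from the trivial subgroup.

## 1. Introduction

Let $k$ be a commutative ring. Let $G$ be a locally profinite group, that is, a topological group whose compact open subgroups form a neighbourhood basis of $1$. A $k[G]$-module is *smooth* if every vector has an open stabilizer. Smooth modules form an abelian category with enough injectives [Em, Proposition 2.1.1]. We write $\operatorname{Ext}^n_G$ for Ext in this category and $\mathbf 1$ for the trivial module $k$. Thus $\operatorname{Ext}^n_G(\mathbf 1,-)$ is the $n$-th right derived functor of $V\mapsto V^G$.

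For a tuple $\mathbf g=(g_0,\dots,g_n)$ and $x\in G$, put $x\mathbf g=(xg_0,\dots,xg_n)$. For a smooth module $V$, let

$$A^n(V)=\{F:G^{n+1}\to V \text{ locally constant}\mid F(x\mathbf g)=xF(\mathbf g)\text{ for all }x,\mathbf g\},$$

with differential

$$dF(g_0,\dots,g_{n+1})=\sum_{j=0}^{n+1}(-1)^jF(g_0,\dots,\widehat{g_j},\dots,g_{n+1}).$$

The *continuous cohomology* $H^n(G,V)$ is the cohomology of $A^\bullet(V)$.

**Theorem** (Fust [Fu, Theorem 1.1]). *For every smooth $k[G]$-module $V$ and every $n\ge0$ there is an isomorphism, natural in $V$,*

$$\operatorname{Ext}^n_G(\mathbf 1,V)\cong H^n(G,V).$$

### Previous work

For compact $G$ the theorem is classical; see [Se, Chapter I, §2] and [Em, Proposition 2.2.6]. Emerton raised the general question in [Em, §2.2], and Fust answered it. She takes the resolution $C(G^{\bullet+1},V)$ by all continuous functions and shows that its smooth vectors form an Ext-acyclic resolution of $V$. Her proof has four ingredients.

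1. Results of Casselman and Wigner on strong resolutions of topological modules [CW, Propositions 1 and 4(a)] show that $C(G^{\bullet+1},V)^K$ computes $H^\bullet(K,V)$ for each compact open subgroup $K$.
2. A direct limit over all $K$, together with the vanishing of $\varinjlim_K H^n(K,V)$ for $n>0$, shows that the smooth vectors still form a resolution.
3. The exponential law for the compact-open topology identifies the terms of this resolution with induced representations.
4. Exactness of smooth induction and Frobenius reciprocity for Ext groups show that these terms are acyclic.

Comparisons of this kind can also be approached through condensed mathematics and sheaves on classifying stacks, at the cost of setting up that formalism; see Mann [Ma, §3.4] and Heyer–Mann [HM, §1.4]. Fust's proof is the simplest earlier proof of the general theorem that I know.

### What is new

We prove the theorem in full generality without any of the ingredients 1–4. Instead we show directly that continuous cohomology vanishes in positive degrees on smoothly induced modules, by writing down a primitive for each cocycle. The theorem then follows by dimension shifting.

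The proof uses a single, arbitrary compact open subgroup and never considers its cohomology. It takes cohomology only of smooth modules and puts no topology on any function space. Its topological content is that a locally constant function is uniformly locally constant on a compact set.

The tools are classical. Dimension shifting through induced modules is the usual argument for profinite groups [Se], and is an instance of Grothendieck's effaceability criterion [Gr, §2.2]. Formula (2) below combines the cone operator with the prism operator of algebraic topology [Ha, proof of Theorem 2.10]. Choosing coset representatives is familiar from Shapiro's lemma and from [CW]. The new point is that this combination yields a smooth, locally constant primitive when $G$ is not compact. The cone operator alone does not, as §4 shows.

## 2. Induced modules have no higher cohomology

Let $M$ be a $k$-module. The group $G$ acts on the module $\operatorname{Map}(G,M)$ of all functions $\varphi:G\to M$ by $(y\varphi)(x)=\varphi(xy)$. Let $I(M)$ be the submodule of functions with open stabilizer. It is a smooth module.

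**Proposition.** *$H^n(G,I(M))=0$ for all $n\ge1$.*

*Proof.* Let $F\in A^n(I(M))$ satisfy $dF=0$. Define $f:G^{n+1}\to M$ by $f(\mathbf g)=F(\mathbf g)(1)$. Then $df=0$, and equivariance of $F$ gives

$$F(\mathbf g)(x)=f(x\mathbf g).\tag{1}$$

Fix a compact open subgroup $K$. Choose a representative of each left coset of $K$, and write $\bar g$ for the representative of $gK$. Define

$$b(g_0,\dots,g_{n-1})=f(1,\bar g_0,\dots,\bar g_{n-1})+\sum_{i=0}^{n-1}(-1)^if(\bar g_0,\dots,\bar g_i,g_i,\dots,g_{n-1}),\tag{2}$$

and define $B:G^n\to\operatorname{Map}(G,M)$ by $B(\mathbf g)(x)=b(x\mathbf g)$. By construction $B(y\mathbf g)=yB(\mathbf g)$. We show that $dB=F$ and that $B\in A^{n-1}(I(M))$.

**(a) $dB=F$.** By (1) it suffices to show that $db=f$. This is the standard cone and prism computation, which we include for completeness. Write $b=b_1+b_2$, where $b_1$ is the first term of (2) and $b_2$ is the sum. Let $\mathbf g=(g_0,\dots,g_n)$ and $\bar{\mathbf g}=(\bar g_0,\dots,\bar g_n)$. The equation $df(1,\bar{\mathbf g})=0$ says that

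$$db_1(\mathbf g)=f(\bar{\mathbf g}).$$

Next, expand

$$0=\sum_{i=0}^{n}(-1)^i\,df(\bar g_0,\dots,\bar g_i,g_i,\dots,g_n).$$

Put $t_i=f(\bar g_0,\dots,\bar g_{i-1},g_i,\dots,g_n)$ for $0\le i\le n+1$. In the $i$-th summand, the two terms omitting $\bar g_i$ or $g_i$ contribute $t_i-t_{i+1}$. These contributions add up to $f(\mathbf g)-f(\bar{\mathbf g})$.

Every other term has one index $i$ doubled and one index $j\ne i$ omitted. Its sign is $(-1)^{i+j}$ if $j<i$ and $(-1)^{i+j+1}$ if $j>i$. These are exactly the terms of $db_2(\mathbf g)$, where they carry the opposite signs $(-1)^{j+i-1}$ and $(-1)^{j+i}$. Hence

$$db_2(\mathbf g)=f(\mathbf g)-f(\bar{\mathbf g}),$$

and $db=f$.

**(b) $B$ is locally constant.** Fix $\mathbf g=(g_0,\dots,g_{n-1})$, and let $C$ be the compact set $g_0K\cup\dots\cup g_{n-1}K$. There is an open subgroup $U\le K$ such that

$$F(\mathbf c\mathbf u)=F(\mathbf c)\qquad\text{for all }\mathbf c\in C^{n+1},\ \mathbf u\in U^{n+1},$$

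where tuples are multiplied coordinatewise. Indeed, cover $C^{n+1}$ by finitely many sets $\mathbf c_\alpha U_\alpha^{n+1}$ on which $F$ is constant, with $U_\alpha\le K$ open subgroups, and take $U=\bigcap_\alpha U_\alpha$. Evaluating at $x$ and using (1), we obtain, for *every* $x\in G$,

$$f(\mathbf c\mathbf u)=f(\mathbf c)\qquad\text{for all }\mathbf c\in(xC)^{n+1},\ \mathbf u\in U^{n+1}.\tag{3}$$

Now write out $b(x\mathbf g)$ by (2), and replace each $g_j$ by $g_ju_j$ with $u_j\in U$. The representatives $\overline{xg_j}$ do not change, since $U\le K$. So the first term does not change.

In each of the other terms, all the arguments lie in $xC$, because $xg_j$ and $\overline{xg_j}$ both lie in $xg_jK$. Each argument is either left alone or multiplied on the right by an element of $U$. By (3), these terms do not change either. This holds for all $x$, so $B$ is constant on the neighbourhood $\mathbf gU^n$ of $\mathbf g$.

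**(c) $B$ takes values in $I(M)$.** By (b), $yB(\mathbf g)=B(y\mathbf g)=B(\mathbf g)$ for all $y$ near $1$. So $B(\mathbf g)$ has an open stabilizer. ∎

## 3. Proof of the theorem

**Long exact sequences.** Let $V$ be smooth. The map $F\mapsto F(1,-)$ identifies $A^n(V)$, naturally in $V$, with the module of all locally constant maps $c:G^n\to V$. Its inverse sends $c$ to

$$(g_0,\dots,g_n)\longmapsto g_0\,c(g_0^{-1}g_1,\dots,g_0^{-1}g_n),$$

which is locally constant because $V$ is smooth. A locally constant map lifts along any surjection of modules: compose it with a set-theoretic section. Hence each $A^n$ is an exact functor, and a short exact sequence of smooth modules gives a natural long exact sequence in $H^\bullet(G,-)$. Also $H^0(G,V)=V^G$, since a $0$-cocycle is a constant equivariant map.

**Vanishing on injectives.** Every smooth module $V$ embeds equivariantly in $I(V)$ by $v\mapsto(x\mapsto xv)$. An injective smooth module $J$ is therefore a direct summand of $I(J)$. By the Proposition, $H^n(G,J)=0$ for $n\ge1$.

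**Dimension shifting.** For $n=0$, both sides of the theorem are $V^G$. For $n\ge1$, take an injective resolution $0\to V\to J^0\to J^1\to\cdots$ and put $Z^m=\ker(J^m\to J^{m+1})$, so that $Z^0=V$. The long exact sequences of $0\to Z^m\to J^m\to Z^{m+1}\to0$ give

$$H^n(G,Z^0)\cong\cdots\cong H^1(G,Z^{n-1})\cong\operatorname{coker}\big((J^{n-1})^G\to(Z^n)^G\big).$$

The last group is $H^n\big((J^\bullet)^G\big)=\operatorname{Ext}^n_G(\mathbf 1,V)$. The isomorphism is natural in $V$, because a morphism of modules extends to their injective resolutions and connecting maps are natural. ∎

## 4. Why the coset representatives are needed

This section is not part of the proof. For compact $G$, one can replace (2) by the cone $b(\mathbf g)=f(1,\mathbf g)$, and this is the classical argument. In general the cone gives $B(\mathbf g)(x)=F(x^{-1},\mathbf g)(x)$. As $x$ varies, this involves $F$ on a non-compact set, where it need not be uniformly locally constant.

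Here is an example in which the cone fails. Let $G=\mathbb Q_p$ and $M=k\neq0$. Following [Fu, §4], let $a$ be the indicator function of $\bigcup_{m\ge1}(p^{-m}+p^m\mathbb Z_p)$, which is locally constant. Then

$$F(g_0,g_1,g_2)=a(g_2-g_1)-a(g_2-g_0)+a(g_1-g_0)$$

is a cocycle with values in the constant functions $k\subset I(k)$. The cone gives $B(0,1)(x)=a(x)-a(x+1)$. For every $m\ge2$, this function equals $1$ at $p^{-m}$ and $0$ at $p^{-m}+p^{m-1}$. No open subgroup fixes it, so it does not lie in $I(k)$.

Formula (2) avoids this problem. The possibly distant vertex $1$ is joined only to the coset representatives, which do not move when $\mathbf g$ is perturbed. All the other terms involve $F$ only on the compact set $C^{n+1}$, which is independent of $x$.
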